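\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\xrightarrow{p}}

\title{Conical Structure of Sample Eigen-Directions\\ for Arbitrary Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the angle between the $j$th sample and population eigenvectors without a spike
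model and without any relation between the dimension and the sample size $n$. If the relative gap
at the $j$th eigenvalue is much larger than $n^{-1/2}$, the squared cosine of the angle is
asymptotically $(1-B_j)_+/(1-B_j+V_j)$, where $B_j$ and $V_j$ are explicit sums over the
population spectrum. The index $j$ may be any fraction of $n$ below one, the coordinates may be
dependent, and the error bound for $B_j$ away from and below one is dimension-free and of optimal
order. For Gaussian data we give necessary and sufficient conditions for consistency, for
convergence to a cone, and for strong inconsistency. In particular, the $j$th sample eigenvector is
consistent if and only if $\sum_{k\ne j}\lambda_j\lambda_k/(\lambda_j-\lambda_k)^2=o(n)$.
Growing tiers of eigenvalues and random limits at the critical gap are also treated.
\end{abstract}

\section{Introduction}

How far a sample principal component lies from its population counterpart depends on the sample
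size $n$, the dimension $d$, and the population eigenvalues $\lambda_1\ge\dots\ge\lambda_d$.
The question has been answered one regime at a time. Anderson (1963)~\cite{And} treated fixed $d$,
and Jung and Marron (2009)~\cite{JM} treated fixed $n$. For $d\asymp n$, Baik et al.
(2005)~\cite{BBP} found a phase transition for spike eigenvalues, and Paul (2007)~\cite{Paul}
computed the limiting angle; see also \cite{Mes,BGN,BY,DY}. Shen et al. (2013)~\cite{SSZM}
considered Gaussian data with finitely many diverging spikes over flat noise. They showed that if
$d/(n\lambda_j)\to c_j$, the $j$th sample eigenvector approaches a cone of angle
$\arccos(1+c_j)^{-1/2}$.

Later work relaxed these assumptions in several directions. Wang and Fan (2017)~\cite{WF} allowed
independent sub-Gaussian scores and unequal noise eigenvalues. Cai et al. (2020)~\cite{CHP} allowed
$o(n^{1/6})$ well separated spikes with $d/(n\lambda_j)\to0$. Bloemendal et al.
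(2016)~\cite{BKYY} analyzed bounded rank perturbations of the identity with $\log d\asymp\log n$,
including nearly equal and nearly critical spikes. Seo (2026)~\cite{Seo} treated finitely many
spikes over a bounded spectrum, with $d$ a power of $n$. For dependent coordinates, Fan et al.
(2026)~\cite{FMPW} and Ma and Misiakiewicz (2026)~\cite{MM} proved local laws when $d\asymp n$ and
the spectrum is bounded. The dimension-free theories of Koltchinskii and Lounici (2017)~\cite{KL}
and Jirak and Wahl (2023)~\cite{JW} allow general spectra, but describe the regime where the angle
is small. Most recently, Dinh et al. (2026)~\cite{DLH} gave a necessary and sufficient condition for
consistency of the first eigenvector when the number of leading eigenvalues is bounded.

This leaves the question of exactly which covariance matrices produce a cone, and with what angle.
Let $\theta_j\in[0,\pi/2]$ be the angle between the $j$th sample and population eigenvectors, and put
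\begin{equation}\label{BV}
B_j=\frac1n\sum_{k\ne j}\frac{\lambda_k^2}{(\lambda_j-\lambda_k)^2},\qquad
V_j=\frac1n\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}.
\end{equation}
The sum $V_j$ is the classical first-order mean squared error of the eigenvector~\cite{And}.

Firstly, we prove that for every sequence of covariance matrices whose relative gap at $\lambda_j$
is much larger than $n^{-1/2}$, and for $j/n$ bounded away from one,
\[
\theta_j\approx\arctan\sqrt{V_j/(1-B_j)}\quad\text{if }B_j<1,\qquad
\theta_j\approx\pi/2\quad\text{if }B_j\ge1 .
\]
This is the finite-$n$ form of a formula known for spike models with $d\asymp n$
\cite{Paul,Mes,DY}. What is new is that it needs no spike structure, no limiting or bounded
spectrum, no restriction on $d$, and no independence between coordinates.

Secondly, we show that for Gaussian data these are the only cones: the gap condition is necessary.
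We also characterize strong inconsistency, with no gap condition. Together the two results decide,
for every sequence of covariance matrices and every $j$ with $\limsup j/n<1$, whether $\theta_j$ has
a deterministic limit, and they give the limit.

Two examples, both with Gaussian data, illustrate the results.

\begin{example}[Many critical spikes]
Let $d/n\to\infty$ and $m\to\infty$ with $m\le n$. Take $\lambda_k=(d/n)(2-k/m)$ for $k\le m$ and
$\lambda_k=1$ for $k>m$, so that $d/(n\lambda_1)\to c_1=1/2$. The spikes contribute a term of order
$m^2/n$ to $B_1$ and to $V_1$. Theorems~\ref{main} and~\ref{iff} give three cases.
\begin{itemize}
\item If $m=o(\sqrt n)$, then $\cos^2\theta_1\pto(1+c_1)^{-1}$, the value found in \cite{SSZM}.
\item If $m\asymp\sqrt n$, then $\theta_1$ has no deterministic limit.
\item If $m/\sqrt n\to\infty$, then $\theta_1\pto\pi/2$.
\end{itemize}
\end{example}

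\begin{example}[Polynomial decay]
Let $\lambda_k=k^{-a}$ with $a>1$, and let $j\le n/2$ and $d\ge n$. Then $V_j\asymp j^2/n$.
By Theorem~\ref{iff}, the $j$th sample eigenvector is consistent exactly when $j=o(\sqrt n)$, and
strongly inconsistent exactly when $j/\sqrt n\to\infty$. The perturbation bounds of \cite{JW} reach
the first range up to logarithmic factors.
\end{example}

Section~\ref{s2} sets out the model and notation. Section~\ref{s3} gives the cone theorems for
distinguishable and indistinguishable eigenvalues. Section~\ref{s4} gives the necessary and
sufficient conditions and the random limits. All proofs are in Section~\ref{s5}.

\section{Assumptions and Notation}\label{s2}

Let $\Sigma$ be a positive definite $d\times d$ matrix with eigenvalues
$\lambda_1\ge\dots\ge\lambda_d$ and orthonormal eigenvectors $u_k$. The dimension $d$, the matrix
$\Sigma$, the distribution of the data and the index $j\le n\wedge d$ may depend on $n$ in any way.
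Limits are taken as $n\to\infty$. We write $\|\cdot\|$ for the Euclidean or operator norm and
$\|\cdot\|_F$ for the Frobenius norm.

\begin{assumption}\label{A}
$X_i=\Sigma^{1/2}z_i$, where $z_1,\dots,z_n$ are independent and $\E z_iz_i^T=I$. With suprema over
$i$ and over real symmetric $M$ with $\|M\|_F\le1$,
\begin{gather}
\sup\E(z_i^TMz_i-\tr M)^2\le C_0,\label{var}\\
\tau_n(\delta):=n\sup\Prob(|z_i^TMz_i-\tr M|>\delta\sqrt n)\to0\quad\text{for every }\delta>0.
\label{tail}
\end{gather}
\end{assumption}

The assumption holds whenever the quadratic forms have bounded moments of some order above two.
This covers Gaussian vectors, for which $\tau_n(\delta)=O(1/n)$, and centered isotropic vectors with
a bounded Poincar\'e constant. It also holds for independent standardized coordinates with uniformly
integrable fourth powers. In that case truncation splits the quadratic form into a part with bounded
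fourth moment and a part with arbitrarily small variance. The assumption passes from $z_i$ to its
coordinates in any orthonormal system.

Let $X=[X_1,\dots,X_n]$, and let $(\hat\lambda_k,\hat u_k)$ be the ordered eigenpairs of
$\hat\Sigma=n^{-1}XX^T$. The dual matrix $\Gamma=n^{-1}X^TX$ has the same nonzero eigenvalues. Its
unit eigenvectors $\hat v_i$ are the normalized sample PC score vectors. The population score vectors
are $S_j=(u_j^Tz_1,\dots,u_j^Tz_n)^T$. Define
\begin{equation}\label{w}
w_{ij}=\frac{\langle\hat v_i,S_j\rangle^2}{n}=\frac{\hat\lambda_i}{\lambda_j}\langle\hat u_i,u_j\rangle^2,
\qquad m_j=\sum_iw_{ij}=\frac{\|S_j\|^2}{n}.
\end{equation}
We have $\E m_j=1$ and $\Var m_j\le C_0/n$. Thus $w_{jj}$ is asymptotically the squared cosine
between the sample and population score vectors.

The relative gap is $g_j=\min\{1,\min_{k\ne j}|\lambda_k/\lambda_j-1|\}$. For $L\ge0$, define $B_j(L)$
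and $V_j(L)$ by replacing each denominator in \eqref{BV} with
$(\lambda_j-\lambda_k)^2+L^2\lambda_j^2/n$. Put
\[
\rho_j(L)=\frac{1-B_j(L)}{1-B_j(L)+V_j(L)}\quad\text{if }B_j(L)<1,\qquad \rho_j(L)=0\quad\text{otherwise},
\]
and $\rho_j=\rho_j(0)$. If $\lambda_j$ is repeated, then $B_j=V_j=\infty$. Since
$\lambda_k^2\le\lambda_j\lambda_k$ for $k>j$, and
$\lambda_k^2\le(\lambda_j-\lambda_k)^2+2\lambda_j\lambda_k$ for $k<j$,
\begin{equation}\label{BleV}
B_j(L)\le j/n+2V_j(L).
\end{equation}

\section{Growing sample size asymptotics}\label{s3}

\subsection{General covariance models with distinguishable eigenvalues}

We use two conditions.
\begin{enumerate}
\item[$\mathcal A1$.] $\sqrt n\,g_j\to\infty$.
\item[$\mathcal A2$.] $\limsup j/n<1$.
\end{enumerate}
Condition $\mathcal A1$ asks that the gap exceed the sampling error of a single variance.
Condition $\mathcal A2$ keeps $\hat\lambda_j/\lambda_j$ away from zero. It holds for all $j$ when
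$\limsup d/n<1$.

\begin{theorem}\label{main}
Let Assumption~\ref{A} hold.
\begin{enumerate}
\item[(a)] Under $\mathcal A1$, $w_{jj}-(1-B_j)_+\pto0$. Under $\mathcal A1$ and $\mathcal A2$,
\[
\langle\hat u_j,u_j\rangle^2-\rho_j\pto0 .
\]
\item[(b)] For each $\eps\in(0,1)$ there are $C,\delta>0$, depending only on $\eps$ and $C_0$, with
the following property. For all $n,d,\Sigma,j$ with $B_j\le1-\eps$, each of
\[
\E|\langle\hat u_j,u_j\rangle^2-\rho_j|,\qquad \E|w_{jj}-(1-B_j)|,\qquad
\E\min\Big\{1,\Big|\frac{\hat\lambda_j}{\lambda_j}-(1-B_j+V_j)\Big|\Big\}
\]
is at most $C\{(\sqrt n\,g_j)^{-1}+\tau_n(\delta)\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the spikes in \cite[Theorem 3.1]{SSZM}, $g_j$ is bounded below, $B_j\to0$ and $V_j\to c_j$. We
recover the limits $1+c_j$ and $(1+c_j)^{-1/2}$ obtained there, in probability rather than almost
surely. When $\mathcal A1$ holds and $\limsup B_j<1$, part (b) and \eqref{w} also give
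$\langle\hat u_j,u_j\rangle^2/\rho_j\pto1$, even if $\rho_j\to0$.
\end{remark}

\begin{remark}
The order $(\sqrt n\,g_j)^{-1}$ is optimal at every gap size. Take Gaussian data with
$\lambda_1=1+g$ and $\lfloor ng^2/4\rfloor$ further eigenvalues equal to $1$, where
$n^{-1/2}\ll g\le1$. Raising $\lambda_1$ by $n^{-1/2}$ raises $\rho_1$ by at least a constant times
$(\sqrt n\,g)^{-1}$. The two models are mutually contiguous (Section~\ref{gauss}), so the error
cannot be $o_p((\sqrt n\,g)^{-1})$ in both. We do not obtain a rate when $B_j\to1$. For bounded rank
perturbations of the identity, such rates are in \cite{BKYY}.
\end{remark}

\begin{remark}
Condition \eqref{tail} cannot be dropped. Let $d=n$ and $\Sigma=\mathrm{diag}(3,1,\dots,1)$, so that
$\rho_1\to1/2$. Take i.i.d.\ symmetric coordinates of variance one, with modulus $3\sqrt n$ with
probability $n^{-2}$ and constant modulus otherwise. Then \eqref{var} holds. With probability tending
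to $1-e^{-1}$ a large entry occurs. In that case $\hat\lambda_1\ge9$, and \eqref{w} gives
$\langle\hat u_1,u_1\rangle^2\le m_1/3$.
\end{remark}

The case $B_j\ge1$ of Theorem~\ref{main} follows from a stronger statement, which needs no gap.

\begin{proposition}\label{sub}
Let Assumption~\ref{A} hold, and suppose that $\liminf B_j(L)\ge1$ for every $L>0$. Then
$\max_iw_{ij}\pto0$. If $\mathcal A2$ also holds, then $\theta_j\pto\pi/2$.
\end{proposition}

\subsection{General covariance models with indistinguishable eigenvalues}

Let the tier $J$ consist of $q$ consecutive indices, and let $\lambda_*=\max_{k\in J}\lambda_k$.
Define $B_J,V_J,\rho_J,g_J$ like $B_j,V_j,\rho_j,g_j$, with $\lambda_*$ in place of $\lambda_j$ and
$k\notin J$ in place of $k\ne j$. Let $\sigma_J=\max_{k\in J}|\lambda_k/\lambda_*-1|$. We assume:
\begin{enumerate}
\item[$\mathcal B1$.] $\sigma_J+\sqrt{q/n}=o(g_J)$.
\item[$\mathcal B2$.] $\limsup B_J<1$.
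\end{enumerate}

\begin{theorem}\label{tier}
Under Assumption~\ref{A}, $\mathcal B1$ and $\mathcal B2$, the matrix
$\hat U_J=(\langle u_k,\hat u_i\rangle)_{k,i\in J}$ satisfies
$\|\rho_J^{-1}\hat U_J^T\hat U_J-I\|\pto0$. In particular, with
$\mathbb S_J=\mathrm{span}\{u_k:k\in J\}$,
\[
\max_{i\in J}\big|\mathrm{angle}(\hat u_i,\mathbb S_J)-\arccos\sqrt{\rho_J}\big|\pto0 .
\]
\end{theorem}

The cones of \cite[Theorem 3.2]{SSZM} correspond to bounded $q$, $g_J$ bounded below, and $B_J\to0$.
At a constant gap, Theorem~\ref{tier} allows every $q=o(n)$.

\section{Critical gap asymptotics}\label{s4}

We now drop $\mathcal A1$ and specialize to Gaussian data.

\begin{theorem}\label{iff}
Let $X_1,\dots,X_n$ be i.i.d.\ $N(0,\Sigma)$, and assume $\mathcal A2$.
\begin{enumerate}
\item[(a)] For $\theta\in[0,\pi/2)$, $\theta_j\pto\theta$ if and only if $\sqrt n\,g_j\to\infty$ and
$\rho_j\to\cos^2\theta$.
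\item[(b)] $\theta_j\pto0$ if and only if $V_j\to0$.
\item[(c)] $\theta_j\pto\pi/2$ if and only if $\rho_j(L)\to0$ for every $L>0$.
\end{enumerate}
The ``if'' statements hold under Assumption~\ref{A} in place of normality.
\end{theorem}

In all other cases $\theta_j$ has no deterministic limit. The next theorem identifies the limit law
when finitely many eigenvalues lie at the critical distance. Let $W$ be a symmetric $q\times q$ matrix
with independent centered Gaussian entries on and above the diagonal, of variance $2$ on the diagonal
and $1$ off it.

\begin{theorem}\label{law}
Let the data be Gaussian and let $q$ be fixed. Suppose that $\sqrt n\,g_J\to\infty$,
$B_J\to\beta<1$, $\rho_J\to\rho$, and $\sqrt n(\lambda_k/\lambda_*-1)\to t_k\in\mathbb R$ for $k\in J$.
Then $(\langle u_k,\hat u_i\rangle^2)_{k,i\in J}$ converges in distribution to $(\rho\,O_{ki}^2)$.
Here the columns of $O$ are the unit eigenvectors, in decreasing order of eigenvalue, of
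\[
\mathrm{diag}(t_k)+(1-\beta)^{-1/2}W .
\]
\end{theorem}

\begin{remark}
The rest of the spectrum acts twice. It shrinks the squared overlaps by $\rho$, and it inflates the
noise within the tier by $(1-\beta)^{-1/2}$. Limits with $\beta=0$ and $\rho=1$ appear in \cite{PRV}
for fixed $d$, and in \cite{DLH} for effective rank $o(n)$.
\end{remark}

\begin{remark}
Two cases remain open. We do not treat the eigenvector angle when $j/n\to1$. When unboundedly many
eigenvalues lie at the critical distance, Theorem~\ref{iff} decides whether the angle has a
deterministic limit, but we do not identify the law of a random limit.
\end{remark}

\section{Proofs}\label{s5}

Everything rests on Lemma~\ref{key}, a dimension-free version of the exact separation theorem of Bai
and Silverstein~\cite{BS}, combined with a resolvent estimate. We add the observations one at a time
and offset each by a deterministic shift, so that the resolvent is nearly a martingale. Rank-one
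updates with a moving barrier were used for extreme eigenvalues in \cite{SV,CT}. Cheng and
Montanari~\cite{CM} used a martingale interpolation of this kind for ridge resolvents, which are
positive definite. Here the resolvent is indefinite or complex, and we control it through its Schatten
$2$- and $4$-norms.

\subsection{A dimension-free resolvent estimate}

For $\alpha\in\mathbb C\setminus(-\infty,0]$ outside the spectrum of $\Sigma$, put
\[
D=D(\alpha)=\Sigma(\alpha I-\Sigma)^{-1},\quad A(\alpha)=\frac{\tr D}{n},\quad
B(\alpha)=\frac{\|D\|_F^2}{n},\quad\psi(\alpha)=\alpha(1+A(\alpha)).
\]
Direct computation gives
\begin{equation}\label{psi}
\im\psi=(1-B)\im\alpha,\qquad\psi'=1-n^{-1}\tr D^2,\qquad A+B>0\ \text{ for }\alpha>0 .
\end{equation}
So if $B(\alpha)<1$, then $1+A(\alpha)$ is nonzero, and it is positive for $\alpha>0$.

\begin{lemma}\label{key}
Assume \eqref{var} and $B(\alpha)\le1-\eps$. There are $C,\delta>0$, depending only on $\eps$ and $C_0$,
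and an event $\Omega_\alpha$ with
\[
\Prob(\Omega_\alpha^c)\le C\{(1+\|D\|^2)/n+\tau_n(\delta)\},
\]
on which $\psi(\alpha)$ is not an eigenvalue of $\hat\Sigma$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\alpha>0$, then $\#\{k:\hat\lambda_k>\psi(\alpha)\}=\#\{k:\lambda_k>\alpha\}$ on
$\Omega_\alpha$.
\item[(ii)] The matrix $\hat P=(1+A)\Sigma^{1/2}(\psi I-\hat\Sigma)^{-1}\Sigma^{1/2}$ satisfies
$\E[|a^T(\hat P-D)a|^2\,1_{\Omega_\alpha}]\le C\|Da\|^4/n$ for all $a\in\mathbb R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $n$ larger than a constant depending on $\eps$ and $C_0$. By symmetrizing and separating
real and imaginary parts, \eqref{var} gives $\E|z^TMz-\tr M|^2\le C_0\|M\|_F^2$ for every complex
matrix $M$. In particular $\E\|Nz\|^4\le C\|N\|_F^4$ for every complex $N$.

\emph{Step 1: the process.} We construct complex symmetric matrices $P_0=D,P_1,\dots,P_n$. For
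$P=P_k$, put
\[
s=\frac{\|P^*P\|_F^2}{n^2},\quad b=\frac{\|P\|_F^2}{n},\quad e=\frac{\tr P}{n}-A,\quad
\Phi_k=s+n|e|^2+(b-\gamma_k)_+^2+\frac1n,
\]
where $\gamma_k=(1-\eps)/(1-(1-\eps)k/n)$. Note that $\gamma_k\le1/\eps-1$ and
$\gamma_{k+1}-\gamma_k\ge\gamma_k^2/n$. Once $\Phi_k>1$, we freeze both $P_k$ and $\Phi_k$. Otherwise
$\|P\|\le\sqrt n\,s^{1/4}\le\sqrt n$, and with $z=z_{k+1}$ we define
\begin{gather*}
R=P(I+P/n)^{-1},\qquad\eta=z^TRz/n-A,\qquad G_k=\{|\eta|\le1/2,\ \|Rz\|^2\le n^{3/2}\},\\
\zeta=\frac{1_{G_k}}{1-\eta},\qquad P_{k+1}=P'=R+\frac\zeta nRzz^TR .
\end{gather*}
In Steps 2 and 3 we condition on $z_1,\dots,z_k$ and assume $\phi:=\Phi_k\in[1/n,1]$. Primes denote
quantities at time $k+1$.

\emph{Step 2: basic bounds.} We have $P=R+PR/n$. Each Schatten norm of $R$ is at most $1+2/\sqrt n\le2$
times that of $P$. Hence $\|R\|\le2\sqrt n$, $\|R\|_F\le2\sqrt{n/\eps}$, and $|e|\le\sqrt{\phi/n}$.
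By H\"older's inequality,
\begin{equation}\label{hol}
\text{any product of two of }P,P^*,R,R^*\text{ has Frobenius norm at most }4n\sqrt\phi .
\end{equation}
Since $\E\eta=e-\tr(PR)/n^2$, we get $|\E\eta|\le C\sqrt{\phi/n}$ and $\E|\eta|^2\le C/n$. Markov's
inequality gives $\Prob(G_k^c)\le C/n$. Moreover, on $G_k^c$ either $|z^TRz-\tr R|>n/4$ or
$z^TR^*Rz-\tr R^*R>n^{3/2}/2$. Therefore
\begin{equation}\label{Gc}
\Prob(G_k^c)\le4\tau_n(\delta)/n,\qquad\delta=\sqrt\eps/16 .
\end{equation}
On $G_k$ we have $\zeta-1=\eta+\eta^2/(1-\eta)$. It follows that $|\zeta|\le2$,
$\E|\zeta-1|^2\le C/n$ and $|\E(\zeta-1)|\le C\sqrt{\phi/n}$. For a matrix $M$ determined by the past,
write
\[
\Delta(M):=\zeta z^TMz-\tr M=(\zeta-1)\tr M+\zeta(z^TMz-\tr M).
\]
Then, by the Cauchy--Schwarz inequality,
\begin{equation}\label{Del}
|\E\Delta(M)|\le\frac C{\sqrt n}\big(\sqrt\phi\,|\tr M|+\|M\|_F\big),\qquad
\E|\Delta(M)|^2\le C\Big(\frac{|\tr M|^2}n+\|M\|_F^2\Big).
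\end{equation}
Let $U=|\zeta|\,\|Rz\|^2\le2n^{3/2}$ and $u=\|R\|_F^2\le nb(1+C/\sqrt n)$. Taking $M=R^*R$ gives
$\E(U-u)^2\le Cn^2\phi$, and so $\E(U^2-u^2)^2\le Cn^5\phi$. Since $\phi\ge1/n$, these imply
\begin{equation}\label{U}
\E U^2\le n^2(b^2+C\sqrt\phi),\qquad\E U^4\le Cn^5\phi .
\end{equation}

\emph{Step 3: one-step estimates.} Let $N$ be a matrix with $d$ rows, and put $Y=RN$ and $M=YY^*R$.
Then
\begin{align}
\|P'N\|_F^2&=\|Y\|_F^2+\frac2n\re(\zeta z^TMz)+\frac{|\zeta|^2}{n^2}\|Rz\|^2\|z^TY\|^2,\label{N1}\\
\|PN\|_F^2&=\|Y+PY/n\|_F^2\ge\|Y\|_F^2+\frac2n\re\tr M-\frac2{n^2}|\tr(Y^*PRY)|.\label{N2}
\end{align}

(1) \emph{Vectors.} Take $N=a\in\mathbb C^d$. Then $|\tr M|$ and $\|M\|_F$ are at most
$2\sqrt n\|Y\|^2$, and $\|Y\|\le2\|Pa\|$. The last term of \eqref{N1} has mean at most $C\|Y\|^2/n$, by
the Cauchy--Schwarz inequality. It is also bounded by $4|z^TY|^2/\sqrt n$. So \eqref{Del}, \eqref{N1}
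and \eqref{N2} give $\E\|P'a\|^2\le(1+C/n)\|Pa\|^2$ and $\Var\|P'a\|^2\le C\|Pa\|^4/n$. Hence
\begin{equation}\label{vec}
\E P'^*P'\preceq(1+C/n)P^*P,\qquad\E\|P'a\|^4\le(1+C/n)\|Pa\|^4 .
\end{equation}

(2) \emph{The term $s$.} We have $\|P'^*P'-R^*R\|_F\le4\|R^*Rz\|\,\|Rz\|/n+U^2/n^2$. By \eqref{hol}
and \eqref{U}, the right side has second moment at most $Cn\phi$. Thus
$\E\|P'^*P'\|_F^2\le\|\E P'^*P'\|_F^2+Cn\phi$, and \eqref{vec} gives $\E s'\le s+C\phi/n$.

(3) \emph{The term $b$.} Take $N=I$, so that $M=RR^*R$ and the last term of \eqref{N1} is $U^2/n^2$.
By \eqref{hol}, $|\tr M|+\|M\|_F\le Cn^{3/2}\sqrt\phi$ and $|\tr(R^*PR^2)|\le Cn^2\phi$. Now
\eqref{Del}--\eqref{N2} give
\[
\E b'\le b+(b^2+C\sqrt\phi)/n,\qquad\Var b'\le C\phi/n .
\]
Let $h=b-\gamma_k$, so that $h_+\le\sqrt\phi$. Then
$\E h'\le h\{1+(b+\gamma_k)/n\}+C\sqrt\phi/n\le h_++C\sqrt\phi/n$. From
$(x+y)_+^2\le x_+^2+2x_+y+y^2$ we get $\E(h'_+)^2\le(\E h')_+^2+\Var h'\le h_+^2+C\phi/n$.

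(4) \emph{The term $e$.} We have $n^2(e'-e)=\Delta(R^2)-\tr(PR^2)/n$. By \eqref{hol} and \eqref{Del},
this has mean $O(\sqrt{n\phi})$ and variance $O(n^2\phi)$. Hence $n\E|e'|^2\le n|e|^2+C\phi/n$.

(5) \emph{Quadratic forms.} For $a\in\mathbb R^d$ and $Y=Ra$,
$n\,a^T(P'-P)a=\Delta(YY^T)-Y^TPY/n$. So $a^T(P'-P)a$ has mean $O(n^{-3/2}\|Pa\|^2)$ and variance
$O(n^{-2}\|Pa\|^4)$.

\emph{Step 4: conclusion.} By (2)--(4), $\E\Phi_{k+1}\le(1+C/n)\E\Phi_k$. Also
$\Phi_0\le(1+\|D\|^2)/n$. Let $\Omega_\alpha$ be the event that $\Phi_n\le1$ and every $G_k$ occurs.
Markov's inequality and \eqref{Gc} give the stated probability. By \eqref{vec},
$\E\|P_ka\|^4\le C\|Da\|^4$ for all $k$. We sum the conditional means in (5) by Minkowski's inequality,
and the martingale differences by orthogonality. This gives $\E|a^T(P_n-D)a|^2\le C\|Da\|^4/n$.

It remains to identify $P_n$. Put $c=1/(1+A)$ and
\[
H_k=D^{-1}+\frac knI-\frac cn\sum_{i\le k}z_iz_i^T .
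\]
If $P_k=H_k^{-1}$, then $R=(H_k+I/n)^{-1}$ and $1-cz^TRz/n=c(1-\eta)$. On $\Omega_\alpha$, the
Sherman--Morrison formula therefore gives $P_{k+1}=H_{k+1}^{-1}$. Since $D^{-1}+I=\alpha\Sigma^{-1}$,
we have $H_n=c\,\Sigma^{-1/2}(\psi I-\hat\Sigma)\Sigma^{-1/2}$. Thus $P_n=\hat P$, which proves (ii).

For $\alpha>0$ the matrices $H_k$ are real and $c>0$. For $t\in[0,1]$, the matrix $H_k+tI/n$ is
invertible because $\|P_k\|<n$. So is $H_k+I/n-tczz^T/n$, because $1-tcz^TRz/n$ is affine in $t$ and
positive at both endpoints. Hence $H_n$ and $D^{-1}$ have equally many negative eigenvalues. This is
(i).
\end{proof}

By scaling, we assume from now on that $\lambda_j=1$, or $\lambda_*=1$ in the case of a tier. Put
$\hat F(x)=\sum_iw_{ij}/(x-\hat\lambda_i)=x\,u_j^T(xI-\hat\Sigma)^{-1}u_j-1$. Then
$\hat F(\psi(\alpha))=\alpha u_j^T\hat Pu_j-1$, and Lemma~\ref{key}(ii) yields
\begin{equation}\label{F}
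\E\Big[\Big|\hat F(\psi(\alpha))-\frac1{\alpha-1}\Big|1_{\Omega_\alpha}\Big]
\le\frac{C|\alpha|}{\sqrt n\,|\alpha-1|^2}.
\end{equation}

\subsection{Sample eigenvectors below the threshold $B=1$}

Let $B_J\le1-\eps$ and $g=g_J$. Put
\[
x_0=1-B_J+V_J\ge\eps,\qquad r_0=\eps g/4,\qquad r_1=4\eps^{-1/2}(\sigma_J+\sqrt{q/n}).
\]
Let $B_0(\alpha)$ and $\psi_0(\alpha)$ be defined like $B(\alpha)$ and $\psi(\alpha)$, omitting the
indices in $J$. Then $\psi_0(1)=x_0$ and $\psi_0'(1)=1-B_J$. For $|\alpha-1|\le r_0$ and $k\notin J$,
we have $|\alpha-\lambda_k|\ge(1-\eps/4)|1-\lambda_k|$. On this disc, therefore,
\begin{equation}\label{psi0}
|\psi_0'(\alpha)-1|\le B_0(\alpha)\le1-\eps/2,\qquad
|\lambda_k/(\alpha-\lambda_k)|\le3/g\quad(k\notin J).
\end{equation}

\begin{lemma}\label{loc}
Let $r_1\le r\le r_0$. On the circle $|\alpha-1|=r$,
\begin{equation}\label{circ}
B(\alpha)\le1-\frac\eps4,\qquad\|D(\alpha)\|\le\frac3r,\qquad
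\Big|\frac{\psi(\alpha)-x_0}{\alpha-1}-1\Big|\le1-\frac\eps4 .
\end{equation}
With probability at least $1-C\{(nr^2)^{-1}+\tau_n(\delta)\}$, we have $|\hat\lambda_i-x_0|\le2r$ for
$i\in J$, $\hat\lambda_i\ge x_0+\eps r/4$ for $i<\min J$, and $\hat\lambda_i\le x_0-\eps r/4$ for
$i>\max J$.
\end{lemma}

\begin{proof}
For $k\in J$ we have $|\lambda_k/(\alpha-\lambda_k)|\le2/r$. These indices add at most
$4q/(nr^2)\le\eps/4$ to $B_0$, and they change $\psi_0$ by at most $4q/(nr)\le\eps r/4$. With
\eqref{psi0}, this proves \eqref{circ}. Now apply Lemma~\ref{key}(i) at $\alpha=1\pm r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $J=\{j\}$ and $\kappa=(\sqrt n\,g)^{-1}+\tau_n(\delta)$. We may assume that $\sqrt n\,g$ exceeds a
large constant, since otherwise the bounds are trivial. Integrating the tail bound of Lemma~\ref{loc}
over $r\in[r_1,r_0]$ gives $\E\min\{1,|\hat\lambda_j-x_0|\}\le C\kappa$.

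Let $r=\eps r_0/16$. By Lemma~\ref{loc} with radii $r_0$ and $\eps r/16$, there is an event
$\mathcal E$ with $\Prob(\mathcal E^c)\le C\kappa$ on which
\[
|\hat\lambda_j-x_0|\le\eps r/8,\qquad|\hat\lambda_i-x_0|\ge4r\quad(i\ne j).
\]
By \eqref{circ}, $\psi$ maps the circle $|\alpha-1|=r$ into the annulus $\eps r/4\le|x-x_0|\le2r$, and
the image winds once around $x_0$. On $\mathcal E$ it therefore encloses only $\hat\lambda_j$, and
$|\hat F|\le Cm_j/r$ along it. Since $\psi'=\psi_0'-n^{-1}(\alpha-1)^{-2}$, the residue theorem gives,
on $\mathcal E$,
\[
w_{jj}-(1-B_j)=\frac1{2\pi i}\oint_{|\alpha-1|=r}
\Big(\hat F(\psi(\alpha))-\frac1{\alpha-1}\Big)\psi'(\alpha)\,d\alpha .
\]
Here $|\psi'|\le2$. For each $\alpha$, we use \eqref{F} on $\Omega_\alpha$, and the bound $C(1+m_j)/r$
on $\mathcal E\setminus\Omega_\alpha$. Any event $\mathcal H$ satisfies
$\E[m_j1_{\mathcal H}]\le\Prob(\mathcal H)+\sqrt{C_0/n}$. Hence the integrand has $L^1$ norm at most
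$C\kappa/r$ on $\mathcal E$. The same inequality, with $w_{jj}\le m_j$, handles $\mathcal E^c$. Thus
$\E|w_{jj}-(1-B_j)|\le C\kappa$.

Finally, $w_{jj}=\hat\lambda_j\langle\hat u_j,u_j\rangle^2$ and $1-B_j=x_0\rho_j$. So
\[
|\langle\hat u_j,u_j\rangle^2-\rho_j|
\le\min\big\{1,\ \eps^{-1}|w_{jj}-(1-B_j)|+\eps^{-1}|\hat\lambda_j-x_0|\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tier}]
Let $S$ be the $n\times q$ matrix with columns $S_k$, $k\in J$. Put $y_i=S^T\hat v_i/\sqrt n$ and
\[
\mathbf F(x)=n^{-1}S^T(xI-\Gamma)^{-1}S=\sum_iy_iy_i^T/(x-\hat\lambda_i).
\]
Choose $r$ with $r_1\ll r\ll g$, and let $x=x_0+(1-B_J)r$. Adding $t\in[0,2r]$ to each $\lambda_k$,
$k\in J$, while keeping the $z_i$, changes $\Gamma$ to $\Gamma_t=\Gamma+tSS^T/n$. Apply Lemma~\ref{loc}
to this model after rescaling by $1+t$, once with a radius between $r_1$ and $r$ in order of magnitude
and once with a radius of order $g$. The eigenvalues of $\Gamma_t$ indexed by $J$ are then, uniformly,
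\[
\psi_0(1+t)+o_p(r)=x_0+(1-B_J)t+o_p(r).
\]
Here we used $|\psi_0''|\le C/g$ for $|\alpha-1|\le r_0/2$, which follows from \eqref{psi0} and
Cauchy's estimate. With probability tending to one, the other eigenvalues lie at distance at least a
constant times $g$ from $x$, each on its own side.

Fix $\nu\in(0,1)$. With probability tending to one, the number of eigenvalues of $\Gamma_t$ above $x$
exceeds that of $\Gamma$ by $0$ when $t=(1-\nu)r$, and by $q$ when $t=(1+\nu)r$. Computing the inertia
of
\[
\begin{pmatrix}xI-\Gamma&S/\sqrt n\\S^T/\sqrt n&I/t\end{pmatrix}
\]
from its two Schur complements shows that this excess is the number of eigenvalues of $\mathbf F(x)$
above $1/t$. Since $\nu$ is arbitrary, $\|r\mathbf F(x)-I\|\pto0$.

Lemma~\ref{key}(i), with $\Sigma=I_q$ and $\alpha=3$, gives
$\|\sum_iy_iy_i^T\|=\|S^TS/n\|=O_p(1)$. So the indices $i\notin J$ contribute $O_p(r/g)$ to
$r\mathbf F(x)$. For $i\in J$ we have $r/(x-\hat\lambda_i)=(1-B_J)^{-1}+o_p(1)$, uniformly. The square
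matrix $Y=(y_i)_{i\in J}$ therefore satisfies $\|YY^T-(1-B_J)I\|\pto0$, or equivalently
\begin{equation}\label{Y}
\|Y^TY-(1-B_J)I\|\pto0 .
\end{equation}
With consistent signs, $\langle u_k,\hat u_i\rangle=(\lambda_k/\hat\lambda_i)^{1/2}Y_{ki}$. Since
$\lambda_k\to1$ and $\hat\lambda_i/x_0\pto1$ uniformly on $J$, the theorem follows.
\end{proof}

\subsection{Sample eigenvectors at and above the threshold $B=1$}

Here $\hat\lambda_j$ need not be isolated. We compare the measure
$\hat\mu=\sum_iw_{ij}\delta_{\hat\lambda_i}$ with a deterministic atomless measure, using a bounded
number of test points.

\begin{proof}[Proof of Proposition~\ref{sub}]
\emph{Step 1: the deterministic measure.} By \cite{SB}, for $\im x>0$ the equation
$x=-1/m+n^{-1}\sum_k\lambda_k/(1+\lambda_km)$ has a unique solution with $\im m>0$, and $m(x)$ is the
Stieltjes transform of a probability measure. Put $\alpha=\alpha(x)=-1/m(x)$. Then $\psi(\alpha)=x$,
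$\im\alpha>0$, and $\alpha(iy)/(iy)\to1$ as $y\to\infty$. By Nevanlinna's theorem,
$1/(\alpha(x)-1)=\int(x-t)^{-1}\mu(dt)$ for a probability measure $\mu$. By \eqref{psi},
$B(\alpha)<1$, which forces $|\alpha-1|>n^{-1/2}$. The transform of $\mu$ is thus bounded, so $\mu$ has
no atoms.

For $x=E+iy$, let $f_x(t)=y^2/\{(t-E)^2+y^2\}$. Then
\[
\hat Q(x):=\int f_x\,d\hat\mu=-y\im\hat F(x),\qquad
Q(x):=\int f_x\,d\mu=(1-B(\alpha))\frac{(\im\alpha)^2}{|\alpha-1|^2}.
\]

\emph{Step 2: if deterministic points $x=x_n$ satisfy $Q(x)\ge c>0$, then $\hat Q(x)-Q(x)\pto0$.}
The hypothesis gives $B(\alpha)\le1-c$ and $\im\alpha\ge\sqrt c\,|\alpha-1|$. Suppose that
$\sqrt n|\alpha-1|\le L_0$ along a subsequence. By the triangle inequality,
$B(\alpha)\ge B_j(L)/(1+L_0/L)^2$ for every $L>0$. For large $L$ and $n$ this exceeds $1-c$, a
contradiction. Hence $\sqrt n|\alpha-1|\to\infty$, and
$\|D\|\le1+|\alpha|/\im\alpha=o(\sqrt n)$. So $\Prob(\Omega_\alpha)\to1$. Since
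$y\le\im\alpha\le|\alpha-1|$, \eqref{F} bounds $|\hat Q-Q|$ by
$O_p(|\alpha|/(\sqrt n|\alpha-1|))=o_p(1)$.

\emph{Step 3: test points.} Fix an integer $N\ge16$. Choose $E_1<\dots<E_{N-1}$ with
$\mu((-\infty,E_l))=l/N$. For $1\le p\le N-1$, choose $y_{lp}$ with $Q(E_l+iy_{lp})=p/N$; these
increase with $p$. The test points are
\[
E_l+iy_{lp}\qquad\text{and}\qquad E_l+y_{lp}(k+i)/N,\quad k\in\mathbb Z,\ |k|\le2N .
\]
At a point $x$ of the second kind, $f_x\ge f_{E_l+iy_{lp}}/(9N^2)$. So $Q\ge1/(9N^3)$ at every test
point. By Step 2, with probability tending to one, $|\hat Q-Q|\le1/N$ at all test points and
$|m_j-1|\le1/N$. We work on this event.

Let $\hat\mu$ have an atom of mass $w$ at $E$. Let $E_l$ be the quantile point nearest to $E$, and put
$h=|E-E_l|$. There are two cases.
\begin{itemize}
\item No $y_{lp}$ lies in $[h/2,2h]$. Write $f_p=f_{E_l+iy_{lp}}$, $f_0=0$ and $f_N=1$. Each
$f_{p+1}-f_p$ is nonnegative and has $\hat\mu$-integral at most $3/N$. For some $p$ we have
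$f_p(E)\le1/5$ and $f_{p+1}(E)\ge4/5$. Hence $w\le5/N$.
\item Some $y=y_{lp}$ lies in $[h/2,2h]$. Choose a test point $x$ with $\im x=y/N$ and
$|\re x-E|\le y/N$, so that $f_x(E)\ge1/2$. The interval $(E-h,E+h)$ contains no quantile point, so it
has $\mu$-mass at most $1/N$. Outside it, $|t-\re x|\ge y/4$ and $f_x(t)\le16/N^2\le1/N$. Thus
$Q(x)\le2/N$, $\hat Q(x)\le3/N$ and $w\le6/N$.
\end{itemize}
Since $N$ is arbitrary, $\max_iw_{ij}\pto0$.

\emph{Step 4: the angle.} Suppose $j\le(1-\eps)n$. Apply Lemma~\ref{key}(i) to the vectors
$(u_k^Tz_i)_{k\le j}$, with covariance $I_j$ and $\alpha=\eps/4$. Then $B(\alpha)\le1-\eps/2$ and
$\psi(\alpha)\ge\eps^2/8$. So with probability tending to one, all eigenvalues of their sample
covariance matrix exceed $\eps^2/8$. The Courant--Fischer theorem then gives
$\hat\lambda_j\ge\eps^2\lambda_j/8$. By \eqref{w}, $\langle\hat u_j,u_j\rangle^2\pto0$.
\end{proof}

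\begin{proof}[Proof of Theorem~\ref{main}(a)]
It suffices to treat subsequences along which $B_j\to\beta\in[0,\infty]$. If $\beta<1$, use part (b).
If $\beta\ge1$, then $B_j(L)\ge B_j/(1+L^2/(ng_j^2))$, so Proposition~\ref{sub} applies. Under
$\mathcal A2$, \eqref{BleV} keeps $V_j$ away from zero, so that $\rho_j\to0$ as well.
\end{proof}

\subsection{Sample eigenvectors at the critical gap}\label{gauss}

For $|x|<1$, the likelihood ratio of $N(0,1+x)$ to $N(0,1)$ has second moment $(1-x^2)^{-1/2}$.
Consequently, changing boundedly many eigenvalues of $\Sigma$ by factors $1+O(n^{-1/2})$, with the
eigenvectors fixed, gives mutually contiguous Gaussian samples. Contiguity at this scale was used for
fixed $d$ in \cite{PRV}.

\begin{proof}[Proof of Theorem~\ref{iff}]
(a) Sufficiency is Theorem~\ref{main}(a). For necessity, suppose that $\theta_j\pto\theta<\pi/2$. By the
same theorem, it is enough to show that $\sqrt n\,g_j\to\infty$. If not, then along a subsequence
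$\lambda_k=1+O(n^{-1/2})$ for some $k\ne j$. Replace $\lambda_k$ by $1$. By contiguity, we still have
$\langle\hat u_j,u_j\rangle^2\pto\cos^2\theta$. The new model is invariant under rotations of the plane
spanned by $u_j$ and $u_k$, and $\hat u_j$ is almost surely unique up to sign. So the same limit holds
with $u_k$, and with $(u_j+u_k)/\sqrt2$, in place of $u_j$. Expanding the last square gives
$\langle\hat u_j,u_j\rangle\langle\hat u_j,u_k\rangle\pto0$. Hence $\cos\theta=0$, a contradiction.

(b) If $g_j\le1/2$, then $V_j\ge1/(2ng_j^2)$. So $V_j\to0$ implies $\mathcal A1$. By \eqref{BleV} it also
implies $\limsup B_j<1$, and hence $\rho_j\to1$. Conversely, $\rho_j\to1$ implies $V_j\to0$. Now use (a).

(c) Every subsequence has a further subsequence of one of three types:
\begin{enumerate}
\item[(I)] $\liminf B_j(L)\ge1$ for all $L>0$;
\item[(II)] $B_j(L)\le1-\eps$ for some $L,\eps>0$, and $V_j(L)\to\infty$;
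\item[(III)] $B_j(L)\le1-\eps$ for some $L,\eps>0$, and $V_j(L)$ is bounded.
\end{enumerate}
We show that both statements in (c) hold in cases (I) and (II), and that both fail in case (III). In
case (I) they hold by Proposition~\ref{sub} and \eqref{BleV}. In case (II), $\rho_j(L')\to0$ for all
$L'>0$, since $V_j(L')\ge\min\{1,L^2/L'^2\}V_j(L)$. In case (III), $\rho_j(L)$ stays away from zero. It
remains to study $\theta_j$ in cases (II) and (III).

Fix $M\ge2L/\sqrt\eps$, and let $I=\{k\ne j:|\lambda_k-1|\le M/\sqrt n\}$. For large $n$, each $k\in I$
contributes at least $1/(8M^2)$ to $B_j(L)$, so $|I|\le8M^2$. Form $\Sigma'$ by moving each $\lambda_k$,
$k\in I$, by $12M/\sqrt{\eps n}$, upward if $k<j$ and downward if $k>j$. The $j$th eigenpair is still
$(1,u_j)$. The moved eigenvalues contribute at most $\eps/4$ to each of $B_j'$ and $V_j'$. For
$k\notin I$, the terms of $B_j'$ and $V_j'$ are between $1$ and $1+\eps/4$ times those of $B_j(L)$ and
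$V_j(L)$. The indices in $I$ contribute at most $2B_j(L)\le2$ to $V_j(L)$. Thus
\[
g_j'\ge M/\sqrt n,\qquad B_j'\le1-\eps/2,\qquad V_j(L)-2\le V_j'\le2V_j(L)+1 .
\]
Theorem~\ref{main}(b) applies to $\Sigma'$ with error $C/M+o(1)$, where $C$ does not depend on $M$.

In case (II), this gives $\hat\lambda_j'\ge V_j'-1$ with probability at least $1-C/M-o(1)$. Build both
samples from the same $z_i$. Since $\Sigma\succeq\Sigma'/2$ for large $n$, we have
$\Gamma\succeq\Gamma'/2$ and $\hat\lambda_j\ge\hat\lambda_j'/2$. As $M$ is arbitrary,
$\hat\lambda_j\pto\infty$. Hence $\langle\hat u_j,u_j\rangle^2\le m_j/\hat\lambda_j\pto0$.

In case (III), $\rho_j'$ is bounded below by a positive constant that does not depend on $M$. For large
$M$, the mean of $\langle\hat u_j,u_j\rangle^2$ under $\Sigma'$ therefore stays away from zero. By
contiguity, $\langle\hat u_j,u_j\rangle^2$ does not tend to zero in probability under $\Sigma$. This is
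the only step of (c) that uses normality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
Conditions $\mathcal B1$ and $\mathcal B2$ hold. Keep the notation $S,y_i,Y$ from the proof of
Theorem~\ref{tier}, and put $\Lambda=\mathrm{diag}(\lambda_k)_{k\in J}$ and $T=\mathrm{diag}(t_k)$. The
matrix $\Gamma^0=\Gamma-S\Lambda S^T/n$ is independent of $S$. Apply Lemma~\ref{key}(i) at
$\alpha=1\pm r_0$ to the model with $J$ deleted. By \eqref{psi0}, $G=(x_0I-\Gamma^0)^{-1}$ satisfies
$\|G\|=O_p(1/g)=o_p(\sqrt n)$. By Lemma~\ref{loc}, $\hat\lambda_i-x_0=O_p(n^{-1/2})$ for $i\in J$. So
$G_i=(\hat\lambda_iI-\Gamma^0)^{-1}$ equals $G(I+o_p(1))$, with commuting factors. The eigenvector
equation reads $\hat v_i=G_iS\Lambda y_i/\sqrt n$. Therefore
\begin{equation}\label{ee}
1=n^{-1}\|G_iS\Lambda y_i\|^2,\qquad y_i=n^{-1}S^TG_iS\Lambda y_i .
\end{equation}

Let $b=\tr G^2/n$. Given $\Gamma^0$, the entries of $S^TG^2S/n-bI$ are centered, with variance at most
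$2b\|G\|^2/n$. So $S^TG^2S/n=bI+o_p(\sqrt b)$. With \eqref{Y}, the first identity in \eqref{ee} gives
$b\pto(1-\beta)^{-1}$. Now diagonalize $G$ and apply Lyapunov's theorem conditionally on $\Gamma^0$.
Since $\|G\|=o_p(\sqrt n)$, the matrix $W_n=n^{-1/2}(S^TGS-(\tr G)I)$ converges in distribution to
$(1-\beta)^{-1/2}W$.

Insert $G_i=G-(\hat\lambda_i-x_0)GG_i$ and $\Lambda^{-1}=I-T/\sqrt n+o(n^{-1/2})$ into the second identity
in \eqref{ee}. This gives
\[
(T+W_n)\Lambda y_i=\xi_i\Lambda y_i+o_p(1),\qquad
\xi_i=\sqrt n\{1-\tr G/n+b(\hat\lambda_i-x_0)\}.
\]
The $\xi_i$ are nonincreasing in $i$. By \eqref{Y}, the vectors $\Lambda y_i/\sqrt{1-\beta}$ are
asymptotically orthonormal. The limit of $T+W_n$ has simple spectrum almost surely, so these vectors
converge jointly in distribution, up to signs, to its ordered eigenvectors. Finally,
$\langle u_k,\hat u_i\rangle^2=\lambda_kY_{ki}^2/\hat\lambda_i$ and $(1-B_J)/\hat\lambda_i\pto\rho$.
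\end{proof}

\begin{thebibliography}{99}\small
\bibitem{And} Anderson, T. W. (1963). Asymptotic theory for principal component analysis.
\emph{Ann. Math. Statist.} 34.
\bibitem{BS} Bai, Z. D. and Silverstein, J. W. (1999). Exact separation of eigenvalues of large
dimensional sample covariance matrices. \emph{Ann. Probab.} 27.
\bibitem{BY} Bai, Z. D. and Yao, J. (2012). On sample eigenvalues in a generalized spiked population
model. \emph{J. Multivariate Anal.} 106.
\bibitem{BBP} Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest
eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.
\bibitem{BGN} Benaych-Georges, F. and Nadakuditi, R. R. (2011). The eigenvalues and eigenvectors of
finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227.
\bibitem{BKYY} Bloemendal, A., Knowles, A., Yau, H.-T. and Yin, J. (2016). On the principal components
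of sample covariance matrices. \emph{Probab. Theory Related Fields} 164.
\bibitem{CHP} Cai, T. T., Han, X. and Pan, G. (2020). Limiting laws for divergent spiked eigenvalues and
largest nonspiked eigenvalue of sample covariance matrices. \emph{Ann. Statist.} 48.
\bibitem{CT} Chafa\"i, D. and Tikhomirov, K. (2018). On the convergence of the extremal eigenvalues of
empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} 170.
\bibitem{CM} Cheng, C. and Montanari, A. (2024). Dimension free ridge regression.
\emph{Ann. Statist.} 52.
\bibitem{DY} Ding, X. and Yang, F. (2021). Spiked separable covariance matrices and principal
components. \emph{Ann. Statist.} 49.
\bibitem{DLH} Dinh, T. H., Le, C. T. and Ho, M. T. (2026). Spectral reduction of sample covariance
matrices and applications to principal component analysis. arXiv:2612.16989.
\bibitem{FMPW} Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for
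non-separable sample covariance matrices. arXiv:2602.17960.
\bibitem{JW} Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to empirical
covariance operators. \emph{Adv. Math.} 412.
\bibitem{JM} Jung, S. and Marron, J. S. (2009). PCA consistency in high dimension, low sample size
context. \emph{Ann. Statist.} 37.
\bibitem{KL} Koltchinskii, V. and Lounici, K. (2017). Normal approximation and concentration of spectral
projectors of sample covariance. \emph{Ann. Statist.} 45.
\bibitem{MM} Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance
matrices under quadratic-form concentration. arXiv:2609.09440.
\bibitem{Mes} Mestre, X. (2008). On the asymptotic behavior of the sample estimates of eigenvalues and
eigenvectors of covariance matrices. \emph{IEEE Trans. Signal Process.} 56.
\bibitem{PRV} Paindaveine, D., Remy, J. and Verdebout, T. (2020). Testing for principal component
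directions under weak identifiability. \emph{Ann. Statist.} 48.
\bibitem{Paul} Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked
covariance model. \emph{Statist. Sinica} 17.
\bibitem{Seo} Seo, W. (2026). Asymptotics of ultra-high-dimensional generalized spiked sample covariance
matrix. arXiv:2604.26178.
\bibitem{SSZM} Shen, D., Shen, H., Zhu, H. and Marron, J. S. (2013). Surprising asymptotic conical
structure in critical sample eigen-directions. arXiv:1303.6171.
\bibitem{SB} Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of eigenvalues of a
class of large dimensional random matrices. \emph{J. Multivariate Anal.} 54.
\bibitem{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with
$2+\varepsilon$ moments. \emph{Ann. Probab.} 41.
\bibitem{WF} Wang, W. and Fan, J. (2017). Asymptotics of empirical eigenstructure for high dimensional
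spiked covariance. \emph{Ann. Statist.} 45.
\end{thebibliography}

\end{document}
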